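\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\jp#1{\langle #1\rangle}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{Nucleon Form Factors at Arbitrary Momentum Transfer\\ in Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Sakai-Sugimoto model the photon couples to the nucleon through an infinite tower of vector mesons. The resulting form factors have been evaluated with a few mesons, or for a nonrelativistic nucleon. We sum the whole tower in the effective action of Hong, Rho, Yee and Yi, keeping the recoil. The form factors reduce to three integrals, each equal to the form factor of a point source times an explicit factor, with a relative error $O(1/\lambda N_c)$ that is uniform on $0\le Q^2<\infty$. At any coupling they decay like a power times $\exp(-6\sqrt{2M_0Q}/M_{KK})$, where $M_0=\lambda N_cM_{KK}/27\pi$, and not like $1/Q^2$. For a constant magnetic coupling, $G_E^n$ is positive, $G_E^p$ changes sign, and $F_2/F_1$ has the $Q^{-2}$ falloff that was thought to be absent. At time-like momenta we obtain the couplings of the vector mesons to nucleons on both sides of the pair threshold. Toward threshold, decay into a pair is suppressed by $\exp(-0.034\,\lambda N_c)$.
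\end{abstract}

\maketitle

\section{Introduction}

Holographic QCD gives vector dominance a geometric origin. The flavor currents are dual to a five-dimensional gauge field, and a photon reaches a hadron by way of the normal modes of that field, which form an infinite tower of vector mesons~\cite{HYS,SS}. Hong, Rho, Yee and Yi (HRYY) extended this picture to the nucleon of the Sakai-Sugimoto (SS) model, described as a five-dimensional Dirac field with a minimal and a magnetic coupling~\cite{HRYY1}. In Ref.~\cite{HRYY2} they kept four mesons and compared the form factors with data for $Q^2\lesssim M_{KK}^2\approx1~{\rm GeV}^2$.

Much of the later work starts from the soliton. Hashimoto, Sakai and Sugimoto~\cite{HSS} and Kim and Zahed~\cite{KZ} computed the currents of the quantized instanton. In Ref.~\cite{HSS} the full tower is retained, $G_E^n$ vanishes, and the other Sachs form factors are proportional to a single function. Holographic solitons have since been constructed numerically~\cite{PW,BS}, their pion tail has been understood~\cite{CI,BS}, and the tower has been integrated out in favor of its lowest members~\cite{HR}. These treatments apply to momentum transfers small compared with the nucleon mass $m_N$.

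Two statements have been made about the HRYY action at larger $Q$: that its form factor decays as $1/Q^2$~\cite{Yi}, and that it lacks the behavior $F_2/F_1\sim Q^{-2}$ of perturbative QCD~\cite{HRYY2}. Both describe a finite sum of poles, and we shall see that neither holds for the infinite sum. The region $Q\sim m_N$ is also of interest in itself, because crossing relates it to pair creation. Witten argued that baryon pair creation is exponentially small at large $N_c$~\cite{Witten}. Finding such exponents is a hard problem for solitons in general, and has been studied mostly in two-dimensional models~\cite{DL,PR}. In the SS model the different process of pair creation by a constant electric field has been considered~\cite{Schw}. We know of no calculation of its nucleon form factors at relativistic $Q$ with the complete tower.

In this paper we carry out that calculation for the HRYY action. The main result, Eqs.~(\ref{main})--(\ref{X}), gives the form factors by quadratures for all space-like $Q$, with a uniform error bound. Section~III extracts the Sachs ratios and the large-$Q$ behavior, and Sec.~IV treats time-like momenta. The tools are the standard Liouville-Green and saddle point methods~\cite{Olver}. Our statements concern the effective action. Its relation to QCD at these momenta is discussed in Sec.~V.

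\section{Vector Dominance with Recoil}

\subsection{Overlap integrals}

We set $M_{KK}=1$ and $u=U/U_{KK}$. In the conformal coordinate $w$ the SS background is given by
\begin{equation}
u'^2=\tfrac49(u^3-1),\qquad u(0)=1,\qquad |w|<L=\tfrac12{\rm B}(\tfrac16,\tfrac12)\simeq3.64 ,
\end{equation}
where ${\rm B}$ is the beta function. At a distance $y=L-|w|$ from the boundary, $u=9y^{-2}[1+O(y^6)]$. The photon and nucleon wave functions obey~\cite{HRYY1}
\begin{gather}
(uA')'=Q^2uA,\qquad A(Q,\pm L)=1,\label{photon}\\
f_L'+mf_L=m_Nf_R,\qquad -f_R'+mf_R=m_Nf_L .\label{dirac}
\end{gather}
The nucleon is the lowest mode, with $f_R(w)=f_L(-w)>0$ and $\int f_L^2\,dw=1$. The bulk mass is
\begin{equation}
m(w)=M_0u+m_e,\qquad M_0=\frac{\lambda N_c}{27\pi},
\end{equation}
where $m_e\simeq31M_0/\lambda$ is the correction due to the finite size of the instanton. We allow any $m_e\ge0$ and write $M=M_0+m_e$ and $\epsilon=m_e/M_0$. The magnetic coupling is reliably known only at $w=0$, where it equals $\kappa_0\simeq0.18N_c$. We take
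\begin{equation}
\kappa(w)=\kappa_0u^\nu .
\end{equation}
Reference~\cite{HRYY2} uses $\nu=0$. Keeping $\nu$ shows which conclusions depend on that choice.

The Dirac and Pauli form factors are $F_1^p=F+\frac12F_{\rm mag}$, $F_1^n=-\frac12F_{\rm mag}$ and $F_2^n=-F_2^p$, where~\cite{HRYY2}
\begin{equation}
F=\int f_L^2A\,dw,\qquad F_{\rm mag}=2\int\kappa f_L^2A'\,dw,\qquad
F_2^p=2m_N\int\kappa f_Lf_RA\,dw .
\end{equation}
Expanding $A$ in normal modes turns these into sums over vector mesons. We evaluate the integrals directly. The Sachs form factors are $G_E=F_1-\tau F_2$ and $G_M=F_1+F_2$, with $\tau=Q^2/4m_N^2$. Throughout, $m_N$ is the eigenvalue in Eq.~(\ref{dirac}), not the experimental mass.

Introduce the even densities $\rho=\frac12(f_L^2+f_R^2)$ and $\sigma=f_Lf_R$. Equation~(\ref{dirac}) gives $\sigma'=-m_N(f_L^2-f_R^2)$. Since $A'$ is odd, an integration by parts and Eq.~(\ref{photon}) yield
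\begin{equation}
F_{\rm mag}=\frac1{m_N}\int\sigma(\kappa A')'\,dw
=2\tau F_2^p-\frac{1-\nu}{m_N}\int\kappa\sigma\frac{u'}{u}A'\,dw .
\end{equation}
In the last term we insert $uA'=Q^2\int_0^wuA\,dt$ and exchange the integrations. All four Sachs form factors then follow exactly from three integrals with positive even weights:
\begin{gather}
F=\int\rho A\,dw,\qquad F_2^p=2m_N\int\kappa\sigma A\,dw,\qquad
G_E^n=\frac{(1-\nu)Q^2}{2m_N}\int uTA\,dw,\label{three}\\
T(w)=\int_w^L\frac{\kappa\sigma u'}{u^2}\,dt,\qquad
G_E^p=F-G_E^n,\qquad G_M^{p,n}=G_E^{p,n}\pm(1+\tau)F_2^p .\label{sachs}
\end{gather}

\subsection{The nucleon wave function}

At large $Q$ the photon probes the far tail of the nucleon, so a Gaussian approximation to $f_L$ is not enough. We need one with a small relative error on the entire interval.

Let $\gamma=m/M$ and $p={\rm sgn}(w)\sqrt{\gamma^2-1}$. The variable $p$ runs over the real line, and
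\begin{gather}
\gamma=\sqrt{1+p^2},\qquad u=1+(1+\epsilon)(\gamma-1),\qquad \frac{dw}{dp}=\frac D\omega,\label{vars}\\
\omega=\sqrt{\frac{2}{3(1+\epsilon)}},\qquad
D(p)=\sqrt{\frac{3(\gamma+1)}{2\gamma^2(u^2+u+1)}} .\label{D}
\end{gather}
We also define
\begin{equation}
\phi=\int_0^wp\,dt,\qquad Z(p)=\exp\int_0^p\frac{D(s)-1}{s}\,ds,\qquad g=\sqrt{(\gamma+p)Z}.
\end{equation}
Then $D(0)=Z(0)=1$. With the notation $\jp p=1+|p|$, the functions $D$ and $Z$ are comparable to $\jp p^{-3/2}$ and $\jp p^{-1}$. Primes denote $w$ derivatives. Below, $C$ and $c$ are positive constants that depend only on $\nu$ and on an upper bound for $\epsilon$, and $M$ is large.

Eliminating $f_R$ gives $-f_L''+(m^2-m')f_L=m_N^2f_L$. Put $f_L=N\Phi h$, with $\Phi=ge^{-M\phi}$ and $N$ a constant. Because $2pg'/g=\gamma'+\omega-p'$, the equation becomes
\begin{equation}
(\Phi^2h')'=-(e+r)\Phi^2h,\qquad e=m_N^2-M^2-M\omega,\qquad r=g''/g .\label{heq}
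\end{equation}
Here $g'/g=O(\jp p^{1/2})$ and $r=O(\jp p)$. As $r$ is smooth, $|r-r(0)|\le C|p|$.

We shall repeatedly use one inequality. If $|b'/b|\le C\jp p$ and $w\ge0$, then
\begin{equation}
\int_w^L\big(|p|+M^{-1/2}\big)\,\big|be^{-2M\phi}\big|\,|dt|
\le\frac CM\,\big|b(w)e^{-2M\phi(w)}\big| .\label{lemma}
\end{equation}
To see this, note that the logarithm of $|be^{-2M\phi}|$ decreases at a rate of at least $cM|p|-C$. Also, $\int|p||dt|\ge c\ell^2$ over any piece of the path of length $\ell$. Hence the integral of $|be^{-2M\phi}|$ is at most $CM^{-1/2}$ times its initial value. Integrating the bound on the rate then controls the term containing $|p|$.

Suppose now that $|e+r(0)|\le C_1M^{-1/2}$, and consider on $[0,L)$ the equation
\begin{equation}
h(w)=1+\int_0^w\frac{ds}{\Phi^2(s)}\int_s^L(e+r)\Phi^2h\,dt .\label{volt}
\end{equation}
By Eq.~(\ref{lemma}), the integral operator has norm $O(1/M)$ on bounded functions. There is therefore a solution $h=1+O(1/M)$, continuous in $e$. The same construction works on $(-L,0]$. The jump of $h'$ at the origin is
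\begin{equation}
\big(e+r(0)\big)\int_{-L}^L\Phi^2h\,dw+\int_{-L}^L\big(r-r(0)\big)\Phi^2h\,dw .
\end{equation}
The first integral is at least $cM^{-1/2}$ and the second is $O(1/M)$. For $C_1$ large enough, the jump has opposite signs at the two ends of the allowed range of $e$, so it vanishes in between. The resulting solution is positive and normalizable, and is thus the ground state. We conclude that
\begin{equation}
m_N^2=M^2+M\omega+O(1),\qquad f_L=Nge^{-M\phi}\,[1+O(1/M)]
\end{equation}
uniformly in $w$. Laplace's method at $w=0$ gives $N^2=\sqrt{M\omega/\pi}\,[1+O(1/M)]$.

Since $g(w)g(-w)=Z$, the three weights in Eq.~(\ref{three}) are
\begin{equation}
\{\rho,\ \kappa\sigma,\ uT\}=N^2Z\,e^{-2M\phi}
\Big\{\gamma,\ \kappa,\ \frac{\kappa u'}{2Mpu}\Big\}\,[1+O(1/M)] .\label{weights}
\end{equation}
For the last entry, the integrand of $T$ is $N^2bp\,e^{-2M\phi}[1+O(1/M)]$ with $b=\kappa Zu'/pu^2$. This $b$ is even, smooth and nonzero, and $|b'/b|\le C|p|$. We integrate by parts using $pe^{-2M\phi}=-(e^{-2M\phi})'/2M$, and bound both remainders by Eq.~(\ref{lemma}).

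\subsection{The sum over the tower}

Write $A=A_0(Q)\,u^{-1/2}\chi$, where $A_0(Q)=A(Q,0)$ is the form factor of a point source at $w=0$. Then $\chi$ is even, $\chi(0)=1$, and
\begin{equation}
\chi''=(Q^2+V)\chi,\qquad V=\frac{2u}9+\frac1{9u^2}.\label{chi}
\end{equation}
For real $Q\ge0$ set $\chi=H\cosh Qw$, so that
\begin{equation}
H(w)=1+\int_0^w\frac{\sinh Q(w-t)\,\cosh Qt}{Q\cosh Qw}\,V(t)H(t)\,dt .
\end{equation}
For $w>0$ the kernel lies between $0$ and $\min(w,1/Q)$. Gronwall's inequality gives
\begin{equation}
0\le\ln H\le\min\Big(|w|,\frac1Q\Big)\int_0^{|w|}V\,dt,\qquad
\int_0^{|w|}V\,dt\le C\min\big(|p|,\jp p^{1/2}\big).\label{Hbound}
\end{equation}

The weights are even, so we may replace $\cosh Qw$ by $e^{Qw}$. Up to a constant and a relative error $O(1/M)$, each integral in Eq.~(\ref{three}) takes the form $A_0\int b\,He^\Psi dp$. Here $b$ is a product of powers of $\gamma$, $u$, $D$ and $Z$, because $u'/p=(1+\epsilon)\omega/\gamma D$. The phase is
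\begin{equation}
\Psi=Qw-2M\phi,\qquad \frac{d\Psi}{dp}=\frac{2M}\omega(q-p)D,\qquad q=\frac Q{2M}.\label{Psi}
\end{equation}
Its only stationary point is $p=q$, where it takes the value
\begin{equation}
\Psi_*=\frac{2M}\omega\int_0^q(q-p)D(p)\,dp=2M\int_0^qw(p)\,dp .
\end{equation}

To show that the saddle point estimate is uniform in $Q$, put $p=q+\jp q\,t$ and $\Lambda=M\jp q^{1/2}$. Since $D\ge c\jp q^{-3/2}(1+|t|)^{-3/2}$,
\begin{equation}
\Psi-\Psi_*\le-c\Lambda\min\big(t^2,|t|^{1/2}\big).\label{descent}
\end{equation}
Choose a small fixed $t_0$. For $|t|\ge t_0$, the ratio $b(p)/b(q)$ is bounded by a power of $\jp q(1+|t|)$, and $\ln H\le C(\Lambda/M)(1+|t|)^{1/2}$. This region therefore contributes a relative amount $O(e^{-c\Lambda})$.

For $|t|\le t_0$, the functions $(\Psi-\Psi_*)/\Lambda$ and $b(p)/b(q)$ have $t$ derivatives bounded independently of $q$, and the maximum is uniformly nondegenerate. Moreover $\ln H\le C(t^2+1/M)$ there. For $q\ge1$ this follows from $\jp q^{1/2}/Q\le C/M$. For $q\le1$ we use $\ln H\le Cp^2$ when $|p-q|\ge q$, and $\ln H\le Cq/Q$ otherwise. Laplace's method now gives
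\begin{equation}
\int b\,He^\Psi dp=b(q)\sqrt{\frac{\pi\omega}{MD(q)}}\;e^{\Psi_*}\,[1+O(1/M)] .\label{laplace}
\end{equation}

Inserting Eq.~(\ref{weights}), we arrive at
\begin{equation}
\{F,\ F_2^p,\ G_E^n\}=A_0(Q)\,{\cal R}(q)\,
\Big\{1,\ \frac{2m_N\kappa}\gamma,\ X\Big\}\,[1+O(1/M)],\label{main}
\end{equation}
where
\begin{gather}
{\cal R}(q)=\gamma\sqrt{\frac Du}\;Z\,\exp\Big[\frac{2M}\omega\int_0^q(q-p)D(p)\,dp\Big],\label{R}\\
X=(1-\nu)\,\kappa\,\frac q\gamma\,\frac{u'}u
=\frac23(1-\nu)\,\kappa\,\frac q\gamma\,\frac{\sqrt{u^3-1}}u .\label{X}
\end{gather}
All functions outside the integral are evaluated at $p=q=Q/2M$ by means of Eqs.~(\ref{vars}) and (\ref{D}). \emph{The error in Eq.~(\ref{main}) is uniform on $0\le Q<\infty$.}

The saddle has a simple meaning. It lies at $m(w)=\sqrt{M^2+Q^2/4}$, so the nucleon tunnels toward the boundary until its local rest mass equals its energy in the Breit frame. For $Q\ll M^{3/4}$ one has ${\cal R}\simeq\exp(Q^2/4M\omega)$. At $\epsilon=0$ this is the effect of the Gaussian wave function used in Ref.~\cite{HSS}. Equation~(\ref{R}) continues that result through the relativistic region.

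\section{Space-like Results}

Some of the following results hold at any coupling, that is, for every $M_0>0$ and $m_e\ge0$. The others are consequences of Eq.~(\ref{main}) and need large $M$. In the latter we may replace $q^2$ by $\tau$ outside the exponent.

\subsection{Decay at large $Q^2$}

We first find the behavior of $A_0$. The difference $V-2/y^2$ is bounded. The two solutions of Eq.~(\ref{chi}) with potential $2/y^2$ are $\cosh Qy-(\sinh Qy)/Qy$ and $(1+1/Qy)e^{-Qy}$, and their product divided by their Wronskian is $O(1/Q)$. The Volterra equation for the solution $\chi_r$ that behaves as $Q^2y^2/3$ at $y=0$ then gives $d\chi_r/dy=\frac12Qe^{QL}[1+O(1/Q)]$ at $y=L$. This is the Wronskian of $\chi$ and $\chi_r$. Evaluated at $y\to0$, where $\chi\simeq3/(A_0y)$, the same Wronskian is $3Q^2/A_0$. Hence
\begin{equation}
A_0=6Qe^{-QL}\,[1+O(1/Q)].
\end{equation}
The exponent of $A_0{\cal R}$ is thus $-2M\int_0^q[L-w(p)]\,dp$. It equals $-QL$ to leading order for $Q\ll M$. Since $L-w=3[(1+\epsilon)p]^{-1/2}+O(p^{-3/2})$, it approaches $-6\sqrt{2M_0Q}$ plus a constant for $Q\gg M$.

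The last behavior does not require large $M$. At fixed $M$, Eq.~(\ref{lemma}) still holds near the boundary, and the operator in Eq.~(\ref{volt}) is a contraction on a short enough interval there. So $h$ has finite nonzero limits at $\pm L$. The parameter $\Lambda$ diverges with $Q$, and Eq.~(\ref{Hbound}) gives $\ln H\le C\jp p^{1/2}/Q$. Equation~(\ref{laplace}) therefore holds with a relative error that vanishes as $Q\to\infty$. The prefactor in ${\cal R}$ scales as $q^{-5/4}$, and we obtain, at any coupling,
\begin{equation}
F(Q^2)\simeq C_F\,Q^{-1/4}\exp\big(-6\sqrt{2M_0Q}\,\big),\qquad Q\to\infty ,\label{asym}
\end{equation}
with a constant $C_F>0$ that depends on $M_0$ and $m_e$.

Near the right boundary, Eq.~(\ref{dirac}) gives
\[
f_R(w)=m_N\int_w^Le^{-\int_w^tm}f_L(t)\,dt\simeq\frac{m_Nf_L}{2m},
\]
so that $\sigma/\rho\simeq m_N/m$. The integration by parts used above gives $uT\simeq\kappa\sigma u'/2mu$. At the saddle $m\simeq Q/2$ and $u\simeq Q/2M_0$. Hence, again at any coupling,
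\begin{equation}
\frac{F_2^p}F\simeq\frac{4m_N^2\kappa_0}Q\Big(\frac Q{2M_0}\Big)^\nu,\qquad
\frac{G_E^n}F\simeq\frac23(1-\nu)\kappa_0\Big(\frac Q{2M_0}\Big)^{\nu+1/2}.\label{asymratios}
\end{equation}

Every form factor thus falls faster than any power of $Q$. A finite sum of poles is a rational function, so no truncation of the tower can be accurate for all $Q$. The contrast with the power laws of asymptotically anti-de Sitter models~\cite{PS} comes from the bulk mass. There it grows like $1/y$ and the overlap sits at $y\sim1/Q$. Here it grows like $1/y^2$ and the overlap sits at $y\sim Q^{-1/2}$.

\subsection{$G_E^n(Q^2)$}

Both $T$ and $A$ are positive. Equation~(\ref{three}) therefore shows, at any coupling, that $G_E^n>0$ for all $Q^2>0$ if $\nu<1$. It vanishes identically if $\nu=1$, when $\kappa$ is proportional to the coefficient of the Yang-Mills term. At large $M$, $G_E^n/F=X[1+O(1/M)]$. The limit $Q\to0$ of this relation gives
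\begin{equation}
r_{ne}^2=-6\,\frac{dG_E^n}{dQ^2}\bigg|_{Q^2=0}=-\frac{(1-\nu)\kappa_0}{\omega M^2}\,[1+O(1/M)] .
\end{equation}

\subsection{$\mu_pG_E^p(Q^2)/G_M^p(Q^2)$}

For $-\frac12<\nu<1$, Eq.~(\ref{asymratios}) shows that $G_E^p/F=1-G_E^n/F$ tends to $-\infty$. Since $G_E^p(0)=1$, the electric form factor of the proton changes sign at a finite $Q^2$, at any coupling.

At large $M$, with $\kappa_0$ bounded away from zero and $\nu>-1$, Eqs.~(\ref{sachs}) and (\ref{main}) give $G_M^p=2m_N\kappa\gamma F\,[1+O(1/M)]$. Therefore
\begin{equation}
\frac{\mu_pG_E^p}{G_M^p}=\frac{1-X+O\big((1+|X|)/M\big)}{u^\nu\sqrt{1+\tau}},\qquad
u=1+(1+\epsilon)\big(\sqrt{1+\tau}-1\big).
\end{equation}
This replaces the constant ratio of the nonrelativistic treatment~\cite{HSS}. For $0\le\nu<1$, $X$ increases strictly from $0$ to $\infty$. The zero is then located, to leading order, at the unique root of $X=1$.

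\subsection{$Q^2F_2^p(Q^2)/F_1^p(Q^2)$}

We have $F_1^p=G_E^p+\tau F_2^p$. For $\nu>-1$, Eq.~(\ref{asymratios}) shows that the second term dominates at large $Q$. Hence, at any coupling,
\begin{equation}
\lim_{Q\to\infty}\frac{Q^2F_2^p}{F_1^p}=4m_N^2 .
\end{equation}
The full tower thus produces the $Q^{-2}$ falloff of $F_2/F_1$ that the four-meson sum lacks. At large $M$ the whole approach to this limit is known. Because $u'/pu$ is bounded, $G_E^n/\tau F_2^p=O(1/M)$, and so
\begin{equation}
\frac{Q^2F_2^p}{F_1^p}=4m_N^2\,\frac\xi{1+\xi}\,[1+O(1/M)],\qquad
\xi=(\mu_p-1)\,\frac{u^\nu\,\tau}{\sqrt{1+\tau}} .
\end{equation}

\section{Time-like Momenta and Pair Creation}

In this section we put $m_e=0$, which is the leading order in $1/\lambda$. Then $M=M_0$ and $\gamma=u$. Write $F=A_0J$, with
\begin{equation}
J(Q)=\int\rho\,u^{-1/2}\chi\,dw .
\end{equation}
The function $J$ is entire in $Q^2$, so all the meson poles reside in $A_0$. At the pole $Q=im_n$, the function $u^{-1/2}\chi$ is the meson wave function $\psi_n(w)/\psi_n(0)$. The minimal coupling of that meson to the nucleon is therefore
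\begin{equation}
g^{(n)}_{V,{\rm min}}=\int\rho\,\psi_n\,dw=\psi_n(0)\,J(im_n).
\end{equation}
We set $Q=ik$ and $q=iK$, where $K=k/2M$, and fix $\delta>0$. Constants may now depend on $\delta$. We shall show that, uniformly in $K$,
\begin{equation}
J(ik)=\begin{cases}
{\cal R}(iK)\,[1+O(1/M)], & 0\le K\le1-\delta,\\[2pt]
2\Re{\cal R}(iK+0)+O(|{\cal R}|/M), & K\ge1+\delta,
\end{cases}\label{timelike}
\end{equation}
where ${\cal R}$ is continued through the first quadrant of $q$. The same formulas hold for $F_2^p/A_0$ and $G_E^n/A_0$, with ${\cal R}$ multiplied by the corresponding entries of Eq.~(\ref{main}).

\subsection{The complex saddle points}

Cut the $p$ plane along the imaginary axis for $|p|\ge1$. By reflection it is enough to describe the closed first quadrant, which corresponds to the closed first quadrant of $u$. There,
\begin{equation}
D=\sqrt{\tfrac32}\;u^{-1}\Big(u+\frac1{u+1}\Big)^{-1/2}.
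\end{equation}
Let $\theta=\arg p$ and $\alpha=\arg u$. From $u^2=1+p^2$ we have $0\le\alpha\le\theta$. Adding $1/(u+1)$ to $u$ increases its real part, and lowers its imaginary part without making it negative. Hence
\begin{equation}
-\tfrac32\alpha\le\arg D\le-\alpha .\label{angle}
\end{equation}
The map to the $w$ plane is one-to-one, because $u(w)$ is an elliptic function. Its image is bounded by the segments $[0,L]$ and $[0,iv_0]$, where $v_0=\frac12{\rm B}(\frac13,\frac12)$, and by the image $\Gamma$ of the cut,
\begin{equation}
\Gamma:\qquad u=is,\qquad w=iv_0+\frac32\int_0^s\frac{ds'}{\sqrt{1+is'^3}},\qquad s\ge0 .\label{Gamma}
\end{equation}
Along $\Gamma$, $\Re w$ increases from $0$ to $L$ and $\Im w$ decreases from $v_0$ to $0$.

We first extend Eq.~(\ref{weights}) to the cut plane, with small fixed disks around $p=\pm i$ removed. From a point in the first quadrant, move in the direction $e^{-i\pi/8}$ until the real $p$ axis is reached, and then continue to $+\infty$. By Eq.~(\ref{angle}), $|\arg d\phi|\le3\pi/8$ on this path. The path has bounded length in $w$ and stays away from $p=i$. The part of it on which $|p|<x$ has length at most $Cx$. The proof of Eq.~(\ref{lemma}) therefore applies unchanged. Along the path,
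\[
\Phi^2h'=\int_w^L(e+r)\Phi^2h\,dt,\qquad\text{so}\qquad \sup|h-h(L)|\le\frac CM\sup|h| .
\]
Thus $h=1+O(1/M)$, and the estimate of $T$ follows as before.

Next we choose the contour. For $K\le1-\delta$ we take the line $\Im p=K$. On it $\Re u^2>0$, so $\alpha<\pi/4$ and $|\arg D|\le3\pi/8$. By Eq.~(\ref{Psi}), $\Re\Psi$ satisfies the bound (\ref{descent}). By Eq.~(\ref{angle}), $\Im w$ does not increase as one moves away from the saddle in either direction.

For $K\ge1+\delta$ we take $\Gamma$ and its mirror image, and replace the top of this arch by a horizontal segment at $\Im w=v_0-\Delta$, with $\Delta$ small and fixed. There is one saddle on each arc, at $p=iK\pm0$. On $\Gamma$ we have $p=iK'$ and $\arg D=-\frac\pi2-\frac12\arctan s^3$. Hence $-\Re D\ge c\jp p^{-3/2}$ on the part retained, and
\begin{equation}
\frac{d\,\Re\Psi}{dK'}=\frac{2M}\omega\,(K-K')\,(-\Re D).
\end{equation}
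So Eq.~(\ref{descent}) holds for $\Re\Psi$ on each arc, with $t=(K'-K)/\jp q$. To estimate the segment, let $v(K)=\Im w(iK+0)$. The values $\Psi_*$ and $\Psi(iv_0)$ agree at $K=1$, and differentiating both with respect to $k$ gives
\begin{equation}
\Re\Psi_*-\Re\Psi(iv_0)=2M\int_1^K[v_0-v(K')]\,dK'\ge ck .
\end{equation}
On the segment, $|\Psi-\Psi(iv_0)|\le3k\,|w-iv_0|$. For small enough $\Delta$ its contribution is exponentially smaller than that of the saddles.

It remains to control the photon. In both cases the highest point $w_0$ of the contour can be taken on the imaginary axis. Define a solution $\chi_+=e^{Qw}H_+$ of Eq.~(\ref{chi}) by
\begin{equation}
H_+(w)=1+\int_{w_0}^w\frac{1-e^{-2Q(w-t)}}{2Q}\,V(t)H_+(t)\,dt .
\end{equation}
On a path of length $\ell$ along which $\Im w$ does not increase, the kernel is bounded by $\min(\ell,1/k)$. Therefore
\[
|H_+-1|\le\exp\Big[\min(\ell,1/k)\int|V||dt|\Big]-1 .
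\]
Both halves of the contour are such paths, and so is the imaginary axis from $w_0$ down to $0$. It follows that $H_+=1+O(t^2+1/M)$ near the saddles, and that $H_+$ obeys the same bound in the tails as $H$ did. Also $H_+(0)=1+O(1/M)$. Below threshold this uses $\ell\le CK$ and $K/k=1/2M$, and above threshold it uses $k\ge2M$.

Finally, $\chi(w)=[\chi_+(w)+\chi_+(-w)]/2\chi_+(0)$, so
\begin{equation}
J=\frac1{\chi_+(0)}\int\rho\,u^{-1/2}\chi_+\,dw .
\end{equation}
The integrand is analytic between the real interval and the chosen contour. The connecting arcs at $|p|\to\infty$ do not contribute, since there $\Re\phi\ge c|p|^{1/2}$ while $\chi_+$ grows at most like a power. Applying Eq.~(\ref{laplace}) at each saddle gives Eq.~(\ref{timelike}). Above threshold the two saddles give complex conjugate contributions. The other two weights are treated in the same way.

\subsection{The suppression exponent}

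Apart from a prefactor that is independent of $M$ and power-like at large $K$, we have $|{\cal R}|=e^{-M\Sigma(K)}$, with
\begin{equation}
\Sigma(K)=2\int_0^Kv(K')\,dK',\qquad
v(K)=\begin{cases}
\displaystyle\frac32\int_{\sqrt{1-K^2}}^1\frac{du}{\sqrt{1-u^3}}, & K\le1,\\[10pt]
\displaystyle v_0+\frac32\,\Im\int_0^{\sqrt{K^2-1}}\frac{ds}{\sqrt{1+is^3}}, & K\ge1 .
\end{cases}
\end{equation}
For $m_n\ll M$ the exponent is $M\Sigma\simeq m_n^2/4M\omega$. For $m_n\gg M$ it is $M\Sigma\simeq6\sqrt{Mm_n}$, the real part of the continued exponent in Eq.~(\ref{asym}). Below threshold $J$ is positive, so each coupling has the sign it would have for a point source. Above threshold the two saddles interfere, and $J$ oscillates with a phase whose leading term is $2M\int_1^K\Re w(iK'+0)\,dK'$.

The two branches of $\Sigma$ join continuously at $K=1$. An integration by parts gives
\begin{equation}
\Sigma(1)={\rm B}\big(\tfrac13,\tfrac12\big)-3\int_0^1\sqrt{\frac{1+u}{1+u+u^2}}\;du\simeq4.207-2.763\simeq1.44 .
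\end{equation}
The width for a vector meson to decay into a nucleon pair is quadratic in its couplings, so its envelope carries the factor $e^{-2M\Sigma(m_n/2M)}$. As the threshold is approached, this factor becomes
\begin{equation}
\exp\Big[-\frac{2\Sigma(1)}{27\pi}\,\lambda N_c\Big]\simeq e^{-0.034\,\lambda N_c}.
\end{equation}
This is an explicit instance of the suppression anticipated in Ref.~\cite{Witten}, with the dependence on energy included.

\section{Further Comments}

We have summed the vector meson tower in the HRYY action for all space-like momenta, and at leading order in $1/\lambda$ for all time-like momenta outside a window around the pair threshold. In that window the saddles merge with the singular point $u=0$ of the photon equation, and a separate uniform approximation would be needed.

The expansion parameter is $1/M$. For the values $\lambda N_c\simeq50$ and $N_c=3$ fitted to mesons, $M$ is only about $1.7$. We have therefore not compared Eq.~(\ref{main}) with data. The decay law (\ref{asym}), the sign of $G_E^n$, the zero of $G_E^p$ and the limit of $Q^2F_2/F_1$ need no expansion in $1/M$, and they hold at those parameter values too.

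The action itself has limits. The SS model contains states at the scale $M_{KK}$ that QCD lacks, so Eq.~(\ref{asym}) is not a prediction for QCD, where the decay is a power. The action also omits the nonlinear pion tail of the soliton~\cite{CI,BS}, which can compete with the small $G_E^n$ found here, and it omits operators with more derivatives.

A finite number of such operators, bilinear in the nucleon and with coefficients bounded by powers of $u$, would bring only powers of $M$, $Q$ and $u$ into the overlap integrals. They could change the ratios of Sec.~III, as the parameter $\nu$ already does, but they would not weaken the exponential suppression. The exponents depend only on the mass of the wrapped D4 brane as a function of $w$ and on the propagation of the photon in the bulk. This suggests that they remain valid for the full soliton at large $\lambda N_c$. We have not proved that, and it would be worth testing with the methods developed for accelerating solitons~\cite{PR}.

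\begin{thebibliography}{99}

\bibitem{HYS} S.~Hong, S.~Yoon and M.~J.~Strassler, ``On the couplings of vector mesons in AdS/QCD,'' arXiv:hep-th/0409118.

\bibitem{SS} T.~Sakai and S.~Sugimoto, Prog.\ Theor.\ Phys.\ {\bf 113}, 843 (2005); {\bf 114}, 1083 (2005).

\bibitem{HRYY1} D.~K.~Hong, M.~Rho, H.-U.~Yee and P.~Yi, ``Chiral dynamics of baryons from string theory,'' arXiv:hep-th/0701276; ``Dynamics of baryons from string theory and vector dominance,'' arXiv:0705.2632.

\bibitem{HRYY2} D.~K.~Hong, M.~Rho, H.-U.~Yee and P.~Yi, ``Nucleon form factors and hidden symmetry in holographic QCD,'' arXiv:0710.4615.

\bibitem{HSS} K.~Hashimoto, T.~Sakai and S.~Sugimoto, ``Holographic baryons: static properties and form factors from gauge/string duality,'' arXiv:0806.3122.

\bibitem{KZ} K.-Y.~Kim and I.~Zahed, ``Electromagnetic baryon form factors from holographic QCD,'' arXiv:0807.0033.

\bibitem{PW} G.~Panico and A.~Wulzer, ``Nucleon form factors from 5D Skyrmions,'' arXiv:0811.2211.

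\bibitem{BS} S.~Bolognesi and P.~Sutcliffe, ``The Sakai-Sugimoto soliton,'' arXiv:1309.1396.

\bibitem{CI} A.~Cherman and T.~Ishii, ``Long-distance properties of baryons in the Sakai-Sugimoto model,'' arXiv:1109.4665.

\bibitem{HR} M.~Harada and M.~Rho, ``Integrating holographic vector dominance to hidden local symmetry for the nucleon form factor,'' arXiv:1102.5489.

\bibitem{Yi} P.~Yi, ``Holographic baryons,'' arXiv:0902.4515.

\bibitem{Witten} E.~Witten, ``Baryons in the $1/N$ expansion,'' Nucl.\ Phys.\ B {\bf 160}, 57 (1979).

\bibitem{DL} S.~V.~Demidov and D.~G.~Levkov, ``Soliton-antisoliton pair production in particle collisions,'' arXiv:1103.0013.

\bibitem{PR} C.~Papageorgakis and A.~B.~Royston, ``Revisiting soliton contributions to perturbative amplitudes,'' arXiv:1404.0016; I.~V.~Melnikov, C.~Papageorgakis and A.~B.~Royston, ``The forced soliton equation and semiclassical soliton form factors,'' arXiv:2010.10381.

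\bibitem{Schw} ``On Schwinger-like pair production of baryons and new non-perturbative processes in electric field,'' arXiv:2312.04413.

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974).

\bibitem{PS} J.~Polchinski and M.~J.~Strassler, ``Hard scattering and gauge/string duality,'' arXiv:hep-th/0109174.

\end{thebibliography}

\end{document}
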